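\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,mathtools,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand\AA{\mathbb A}
\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\gm{\mathbb G_{\mathrm m}}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cH{\mathcal H}
\newcommand\cO{\mathcal O}
\newcommand\cV{\mathcal V}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newcommand\cZ{\mathcal Z}
\newcommand\nf{\mathrm{nf}}
\newcommand\id{\mathrm{id}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\PGL{\mathrm{PGL}}
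\newcommand\Gr{\mathrm{Gr}}
\newcommand\cf[1]{^{\langle #1\rangle}}
\DeclareMathOperator\CH{CH}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Nm{Nm}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\End{End}
\DeclareMathOperator\ord{ord}

\begin{document}

\title[Cyclic powers and Hurwitz stacks]{Cyclic powers and the integral Chow rings\\ of Hurwitz stacks of degree four and five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give generators and relations for the integral Chow rings of the Hurwitz stacks of non-factoring covers, and of simply branched covers, of $\PP^1$ of degree four and five, in a range of codimensions that grows linearly with the genus. The relations are obtained from finitely many explicit classes by iterating a residue operator. We also compute the codimension two Chow groups of the stacks of non-factoring covers.
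\end{abstract}
\maketitle

\section*{Introduction}

The rational intersection theory of Hurwitz spaces of low degree is well understood. Deopurkar and Patel computed the rational Picard groups in degree at most five (\cite{DP}), and Patel and Vakil studied the Chow ring in degree three (\cite{PV}). Canning and Larson then found presentations of the rational Chow rings in degree four and five, valid in a range of codimensions that grows with the genus (\cite{CL1,CL2}).

Much less is known with integer coefficients. Degree two is the case of hyperelliptic curves (\cite{Vis,EF,Dil}). In degree four and five only the Picard groups have been determined (\cite{CL3}). The difference is substantial: for simply branched covers, every class of positive codimension in the stable range is torsion (\cite{CL2}).

In this paper we determine the integral Chow rings in degree four and five in a stable range. As in \cite{CL2}, we denote by $\cH_{k,g}$ the quotient by $\SL_2$ of the space of smooth connected covers of $\PP^1$ of degree $k$ and genus $g$. The open substacks $\cH^{\rm s}_{k,g}\subset\cH^{\nf}_{k,g}\subset\cH_{k,g}$ parametrize simply branched covers and covers with no intermediate curve; thus $\cH^\nf_{5,g}=\cH_{5,g}$.

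Let $k\in\{4,5\}$ and $N=g+k-1$. On the universal line $\pi\colon P\to\cH_{k,g}$ we have the class $z=c_1(\cO(1))$, with $z^2=-c_2$, where $c_2$ comes from $B\SL_2$. We also have the Casnati--Ekedahl bundles $E$ and $F$, of ranks $(3,2)$ if $k=4$ and $(4,5)$ if $k=5$. Write
\[
c_i(E)=a_i+a_i'z,\qquad c_i(F)=b_i+b_i'z,
\]
so that $a_1'=N$ and $c_1(F)=(k-3)c_1(E)$. Let
\[
R\subset\QQ[\,c_2,\ a_1,\ a_i,a_i',b_i,b_i'\ (i\geq2)\,]
\]
be the subring generated by $c_2$ and by the polynomials that Grothendieck--Riemann--Roch gives for the Chern classes of $R\pi_*E$, $R\pi_*E(-1)$, $R\pi_*F$ and $R\pi_*F(-1)$.

To write the relations we use classes $\rho(\beta)$ that depend on a power series $\beta(v)=\beta_0v+\beta_1v^2+\cdots$. We write $\rho(\id)$ for the value at $\beta(v)=v$. For a prime $p$ set
\begin{equation}\label{eq:delta}\tag{$*$}
(\delta_p\rho)(\beta)=\frac{\rho(\beta)^p}{p}+\beta_0\Res_{u=0}\frac{\rho(\beta^{(u)})}{\beta(-pu)}\,du,
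\qquad \beta^{(u)}(v)=\prod_{j=0}^{p-1}\beta(v+ju).
\end{equation}
In Definition~\ref{def:phi} we write down two finite sets $\Phi^\nf\subset\Phi^{\rm s}$ of expressions in $z$ and the Chern roots of $E$ and $F$. They do not depend on $g$. Formula \eqref{eq:bracket} turns each such expression $\varphi$ into a class $\langle\varphi\rangle$ depending on $\beta$.

\begin{maintheorem}[\ref{thm:main}]
Let $r\geq1$. Assume $g\geq24r+27$ if $k=4$, and $g\geq80r+96$ if $k=5$. Let $\star\in\{\nf,{\rm s}\}$. Then, in degrees $\leq r$, the homomorphism $R\to\CH^*(\cH^\star_{k,g})$ is surjective, and for every prime $p$ its kernel is generated over $R\otimes\ZZ_{(p)}$ by the classes
\[
\langle z\varphi\rangle(\id),\qquad \bigl(\delta_p^{\,a}\langle\varphi\rangle\bigr)(\id)\qquad(\varphi\in\Phi^\star,\ a\geq0).
\]
\end{maintheorem}

The operator $\delta_p$ multiplies degrees by $p$, so each Chow group in this range is given by a finite computation. We carry it out in the first new case.

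\begin{maintheorem}[\ref{thm:CH2}]
We have
\begin{align*}
\CH^2(\cH^\nf_{4,g})&\simeq\ZZ^4\oplus\ZZ/12\oplus\ZZ/\bigl(4\gcd(8,g+2)\bigr)&&\text{for }g\geq75,\\
\CH^2(\cH_{5,g})&\simeq\ZZ^5\oplus\ZZ/12&&\text{for }g\geq256.
\end{align*}
\end{maintheorem}

In particular the integral Chow groups, unlike the rational ones, need not stabilize as $g$ grows. With finite coefficients they are eventually periodic (Corollary~\ref{cor:periodic}). Moreover, the number of generators of $\CH^*(\cH^\nf_{k,g})$ tends to infinity with $g$ (Corollary~\ref{cor:divided}), whereas at most four classes generate the rational ring in the stable range.

\subsection*{Cyclic powers and strategy of proof}
We enlarge the Hurwitz stack by allowing arbitrary Casnati--Ekedahl equations. Up to high codimension the enlarged stack is a vector bundle over a stack of vector bundles on $\PP^1$, and its Chow ring is the torsion-free ring $R$. It remains to find the classes supported on the discriminant, where the equations do not define a smooth cover.

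With rational coefficients one resolves the discriminant by marking a singular point. With integer coefficients this misses some classes, because the singular points of a cover defined over a function field may form a single Galois orbit. One has to mark $m$ unordered singular points for every $m$, and the resulting spaces are singular and have excess components.

After localizing at $p$, only the values $m=p^a$ contribute. We reach them by iterating a cyclic power construction, in which the singularities of $Y^p/\mu_p$ are replaced by stabilizers of order prime to $p$. A wall-crossing computes the effect of this construction on characteristic classes, and the result is \eqref{eq:delta}. The classes from which the iteration starts come from the affine Grassmannian: a singular cover is a non-maximal order, so its equations stay integral after a change of lattice.

\subsection*{Relations with previous work}
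The enlarged stack, and the estimate that allows us to discard very unbalanced bundles, are due to Canning and Larson \cite{CL1}. The description of $R$ extends to pairs of bundles a theorem of Larson \cite{Lar}. We prove it with the patching lemma of \cite{DLV,DLPV}, whose idea goes back to \cite{AB}. Relations coming from several singular points were found for plane quartics in \cite{DLFV}.

The operator $\delta_p$ is a variant of Vishik's non-additive symmetric operation in algebraic cobordism (\cite{Vik1,Vik2}), which he constructed for $p=2$ from the Hilbert scheme of two points and for odd $p$ by algebraic methods. We need a representative on a relative symmetric power, so we give a direct geometric construction. The characterization of non-maximal orders by changes of lattice follows Bhargava \cite{Bha}. The incidence varieties of Section~\ref{sec:jets} are those of \cite{BFN}, and their description by paths crossing walls is close to \cite{Web}.

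\subsection*{Future prospects}
Setting $c_2=0$ in our presentation gives the Chow ring of the space of covers of a fixed $\PP^1$, and inverting $2$ gives that of the $\PGL_2$-quotient with $\ZZ[1/2]$-coefficients. We do not determine the $2$-primary part for the $\PGL_2$-quotient. As in \cite{CL2}, we do not treat factoring covers or codimensions outside a stable range, and our range is smaller than the rational one. Finally, our set of relations is not minimal, and it would be useful to shorten it.

\subsection*{Outline of the paper}
In Section~\ref{sec:CE} we describe the enlarged stack and its Chow ring. In Section~\ref{sec:cyclic} we construct cyclic powers, and in Section~\ref{sec:excision} we use them to prove a general excision theorem (Theorem~\ref{thm:excision}). Section~\ref{sec:jets} verifies its hypotheses for covers. The main theorem is proved in Section~\ref{sec:abstract}, and Section~\ref{sec:concrete} contains the computation in codimension two.

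\section*{Notations and conventions}

We work over $\CC$, and $K$ denotes an arbitrary extension field of $\CC$. Chow groups of quotient stacks are those of \cite{EG}. The subscript $(p)$ means $\otimes\,\ZZ_{(p)}$. An \emph{envelope} is a proper morphism that is surjective on $K$-points for every $K$; it induces a surjection on Chow groups. A scheme is \emph{cellular} if it has a filtration by closed subschemes whose successive differences are affine spaces.

For a graded ring $A$ set
\[
A\{\beta\}=\prod_i\,(A^i\otimes\QQ)[\beta_0^{\pm1},\beta_1,\beta_2,\dots].
\]
Substituting $\beta^{(u)}$ for $\beta$ gives a Laurent series in $u$ in each factor, so \eqref{eq:delta} defines an operator on $A\{\beta\}$. Let $\tau$ be the multiplicative characteristic class with $\tau(L)=\beta(c_1L)/c_1L$ for line bundles.

We denote by $\Omega_*$ algebraic cobordism \cite{LM}. The group $\Omega_*(S)$ is generated by projective morphisms from smooth varieties to $S$. It has projective pushforwards, refined Gysin maps and first Chern classes, it is invariant under affine bundles, and it maps to $\CH_*(S)$. For $X$ smooth there is a ring homomorphism
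\[
h\colon\Omega^*(X)\longrightarrow\CH^*(X)\{\beta\},\qquad [f\colon Y\to X]\longmapsto f_*\tau(f^*T_X-T_Y).
\]
It commutes with pullbacks and sends $c_1(L)$ to $\beta(c_1L)$, and $h(\theta)(\id)$ is the rational Chow class of $\theta$. If a class is obtained from a smooth variety by refined Gysin maps, the same formula holds with the virtual class and the virtual tangent bundle (see \cite{LM,LS,KP}). When $S$ is projective over $X$ and $\theta\in\Omega_*(S)$, we write $h_X(\theta)$ for $h$ of the pushforward of $\theta$ to $X$.

\section{The stack of Casnati--Ekedahl equations}\label{sec:CE}

In this Section we realize a large open part of $\cH_{k,g}$ as the complement of a discriminant in a stack with Chow ring $R$. We will use twice the following form of the patching lemma, which follows from the localization sequence and the self-intersection formula.

\begin{lemma}[{\cite[Lemma 3.4]{DLV}, \cite{DLPV}}]\label{lem:patching}
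Let $\cY\subset\cX$ be a closed embedding of smooth quotient stacks. Assume that the top Chern class of the normal bundle is not a zero divisor in $\CH^*(\cY)$. Then both the pushforward $\CH_*(\cY)\to\CH_*(\cX)$ and the restriction $\CH^*(\cX)\to\CH^*(\cY)\times\CH^*(\cX\smallsetminus\cY)$ are injective. The same holds with rational coefficients.
\end{lemma}

\subsection{Covers of degree four and five}
Let $\ell=2$ if $k=4$ and $\ell=5$ if $k=5$, and set
\[
G=\bigl\{(\gamma_E,\gamma_F)\in\GL_{k-1}\times\GL_\ell\ :\ \det\gamma_F=(\det\gamma_E)^{k-3}\bigr\}.
\]
Call $E$ and $F$ its two standard representations, and $\chi$ the character $\det E$. Put
\[
V=F^\vee\otimes\Sym^2E\quad(k=4),\qquad V=E\otimes\det E^\vee\otimes{\textstyle\bigwedge^2}F\quad(k=5).
\]
The centre of $G$ acts on $V$ by scalars, nontrivially. Each $\eta\in V$ defines, equivariantly, a system of quadrics $q_\eta\colon F\to\Sym^2E$: this is $\eta$ itself if $k=4$, and the vector of Pfaffians if $k=5$.

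We use the following form of the structure theorems of Casnati and Ekedahl (\cite{CE,Cas}; see \cite[Section 3]{CL1} and \cite[Section 3]{LVW}). There is an invariant open subset $V^\circ\subset V$ such that $[V^\circ/G]$ is the stack of finite flat covers of degree $k$ with curvilinear fibres. The algebra attached to $\eta\in V^\circ$ is $A(\eta)=\cO\oplus E^\vee$, and $q_\eta$ is injective.

\begin{lemma}\label{lem:codim4}
The complement of $V^\circ$ in $V$ has codimension at least $4$.
\end{lemma}

\begin{proof}
The stack $[V^\circ/G]$ is stratified by the classifying stacks of the automorphism groups of the algebras $\prod\CC[x]/(x^{n_i})$, with $\sum n_i=k$. Such a stratum has codimension $\sum(n_i-1)$. Its rational Chow ring consists of the polynomials in one variable for each $n_i>1$ that are invariant under permutations of equal parts. The normal space is the space of first order deformations, on which the maximal torus acts with nonzero weights.

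By Lemma~\ref{lem:patching}, the rational Chow groups of $[V^\circ/G]$ in codimension $1,2,3$ therefore have dimensions $1,3,k$. These are also the dimensions for $[V/G]$, so restriction is injective in these degrees. An invariant subvariety of $V$ is a cone, and its equivariant class is nonzero, as one sees by restricting to the centre. The claim follows.
\end{proof}

In particular the multiplication extends over $V$, so $A(\eta)$ is defined, equivariantly, for every $\eta\in V$.

\subsection{The Chow ring of the stack of bundles}
Let $\cB$ be the quotient by $\SL_2$ of the stack of $G$-bundles on $\PP^1$ with $\deg E=N$. It is stratified by splitting type, and the stratum of $(E,F)$ has codimension $h^1(\End E)+h^1(\End F)$. Each Chow group of $\cB$ is computed on a large enough open substack of finite type.

\begin{proposition}\label{prop:R}
We have $\CH^*(\cB)=R$.
\end{proposition}

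\begin{proof}
Consider the open substack where $E(n)$ and $F(n)$ are globally generated. By \cite[Theorem 4.4]{BV} and \cite[Section 3]{Lar}, it is a $\gm$-torsor over an open substack of a representation of a product of general linear groups and $\SL_2$. The general linear groups correspond to $\pi_*E(n)$, $\pi_*E(n-1)$, $\pi_*F(n)$ and $\pi_*F(n-1)$. The Euler sequence allows us to replace $n$ by $0$, so the classes in the definition of $R$ generate $\CH^*(\cB)$.

The Chow ring of a stratum is that of $B(L\times\SL_2)$, with $L$ a Levi subgroup of $G$. This is a polynomial ring over $\ZZ$, because $L$ is the kernel of a primitive character of a product of general linear groups. A maximal torus of $G$ acts on the normal space $H^1(\End E\oplus\End F)$ through roots, so the top Chern class is nonzero. By Lemma~\ref{lem:patching}, the ring $\CH^*(\cB)$ embeds in a product of polynomial rings, hence is torsion-free.

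It remains to see that $c_2,a_1,a_i,a_i',b_i,b_i'$ are algebraically independent. On split bundles of type $(d_i;d'_j)$ the Chern roots are $x_i+d_iz$ and $y_j+d_j'z$. A relation would hold for all integers $d_i,d_j'$ with the prescribed sums, hence for all complex values with these sums. For $z=\pm\sqrt{-c_2}\neq0$ we get two sets of roots that are arbitrary, apart from the conditions on the first Chern classes. So the relation is trivial.
\end{proof}

\subsection{The stable range}\label{sub:range}
Fix $r\geq1$ and assume
\begin{equation}\label{eq:range}
N\geq24r+30\quad(k=4),\qquad N\geq80r+100\quad(k=5).
\end{equation}
These are the bounds of the Introduction. Let $\cB^\circ\subset\cB$ be the open union of the strata of codimension $\leq r$, and let $\cH^\circ\subset\cH_{k,g}$ be its preimage. Let $\cV$ be the bundle on $P$ associated with $V$.

\begin{proposition}\label{prop:range}
Over $\cB^\circ$ all summands of $\cV$ have degree at least $2r+1$. If $\cX\to\cB^\circ$ is the vector bundle $\pi_*\cV$, then $\cH^\circ$ is the open substack of $\cX$ of sections that define smooth covers. In degrees $\leq r$ we have
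\[
\CH^*(\cX)=R,\qquad\CH^*(\cH^\nf_{k,g})=\CH^*(\cH^\circ),\qquad\CH^*(\cH^{\rm s}_{k,g})=\CH^*(\cH^\circ\cap\cH^{\rm s}_{k,g}).
\]
\end{proposition}

\begin{proof}
Let $w_E$ be the difference between the largest and the smallest degree of a summand of $E$, and define $w_F$ likewise. Over $\cB^\circ$ we have $w_E+w_F\leq r+2$. The slope of $\cV$ is $N/6$ or $N/20$, hence at least $4r+5$. The degree of a summand differs from it by at most $2(w_E+w_F)$, which gives the first statement. The summands of $E$ have degree greater than $r$, so the covers are connected, and the second statement follows from the structure theorems.

By \cite[Section 5]{CL1}, the map $\cH^\nf_{k,g}\to\cB$ is smooth outside a closed substack of codimension at least $N/4-4$ if $k=4$, and at least $N/5-16$ if $k=5$. Both numbers exceed $r$. Hence $\cH^\nf_{k,g}\smallsetminus\cH^\circ$ has codimension $>r$.

Finally, counting branch points shows that the quadruple covers factoring through a curve of genus $g'$ have codimension $2g'+2$. For these $\cO(g'+1)$ is a summand of $E$, so inside $\cH^\circ$ they have codimension $>r$.
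\end{proof}

\section{Cyclic powers of cobordism classes}\label{sec:cyclic}

In this Section $X$ is a smooth quasi-projective variety, $S$ is a quasi-projective scheme over $X$, and $\Sym^m_XS$ is the relative symmetric power. A cycle on $S$ has a norm on the locus of $m$ distinct points. For $m=p$ we extend the norm over the diagonals in such a way that its pushforward to $X$ can be computed.

\subsection{Norms}\label{sub:norms}
We recall a construction from \cite{FM,Kar,Bro}. If $\theta$ is a cycle on $S$, then $\theta^{\times m}$ is an $\mathfrak S_m$-invariant cycle on $S^m$. Taking fibre powers of flat families over $\PP^1$ shows that its equivariant class depends only on the class of $\theta$. The same argument, applied to the deformation to the normal cone, shows that external powers commute with refined Gysin maps.

Pull $\theta^{\times m}$ back along the diagonal $X\subset X^m$ and restrict it to the locus of distinct points, where $\mathfrak S_m$ acts freely. We obtain the \emph{norm} $\Nm_m(\theta)$, a class on the corresponding open subscheme of $\Sym^m_XS$. On an open subscheme of the locus of distinct points, a \emph{transfer} is a sum of pushforwards from the \'etale covers given by the subgroups $\mathfrak S_j\times\mathfrak S_{m-j}$, with $0<j<m$. The construction gives the following properties.
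\begin{enumerate}[(N1)]
\item Norms commute with proper pushforward, with flat and Gysin pullback, and with change of the base $X$, over the loci where the points and their images are distinct.
\item $\Nm_m$ is additive modulo transfers.
\item On configurations of $mm'$ distinct points, $\Nm_{m'}(\Nm_m\theta)$ is the pullback of $\Nm_{mm'}(\theta)$ to the cover given by $\mathfrak S_m\wr\mathfrak S_{m'}$.
\end{enumerate}
The norm of a cobordism class means the norm of its Chow class.

\subsection{The cyclic power construction}
Let $M$ be a smooth quasi-projective variety with an action of $\mu_p$. Let $\cA_0,\dots,\cA_{p-1}$ be the eigensheaves of $\cO_M$ on $M/\mu_p$. With $\sigma$ a variable of degree $1$, set
\[
D(M)=\operatorname{Spec}_{M/\mu_p}\cA_0\bigl[\sigma^{-p},\,\cA_1\sigma,\dots,\cA_{p-1}\sigma^{p-1}\bigr].
\]
This scheme has an action of $\gm$ and is functorial in $M$. The open subscheme $D^-$ where $\sigma^{-p}\neq0$ is $(M\times\gm)/\mu_p$, and it contains the preimage of the free locus.

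Near a fixed point, $M$ is \'etale locally a representation, with coordinates $v_i$ of weights $0\leq w_i<p$. There $D(M)$ is the affine space with coordinates $\sigma^{-p}$ and $v_i\sigma^{w_i}$. So $D(M)$ is smooth, and its fixed locus is $M^{\mu_p}$. Let $D^+$ be the open subscheme where some function of positive degree does not vanish. Then $[D^+/\gm]$ is a stacky Proj, hence proper over $M/\mu_p$.

Let $f\colon Y\to X$ be a projective morphism of smooth varieties, and put $\nu=f^*T_X-T_Y$. Let $\mu_p\simeq\ZZ/p$ permute cyclically the factors of $Y^p$ and $X^p$. The diagonal gives a closed embedding of smooth varieties $D(X)=X\times\AA^1\subset D(X^p)$. Set
\[
W=D(Y^p)\times_{D(X^p)}D(X),\qquad Q^\pm=[(W\cap D^\pm)/\gm].
\]
The fibre product gives $W$ and $Q^\pm$ virtual classes and virtual tangent bundles. Up to nilpotents we have $Q^-=[Y^p_X/\mu_p]$, while $Q^+$ is proper over $Y^p_X/\mu_p$ and agrees with $Q^-$ over the free locus. Denote by $\rho^\pm$ the pushforward to $X$ of $\tau(T_X-T^{\rm vir})\cap[Q^\pm]^{\rm vir}$.

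\begin{lemma}\label{lem:wall}
If $\rho=h[Y\to X]$, then $\rho^+=\delta_p\rho$.
\end{lemma}

\begin{proof}
Clearly $\rho^-=\rho^p/p$. We compare $\rho^+$ and $\rho^-$ on the master space of \cite{Tha}. This is the quotient stack, for the diagonal action of $\gm$, of
\[
(W\times\gm)\ \cup\ \bigl((W\cap D^+)\times\{0\}\bigr)\ \cup\ \bigl((W\cap D^-)\times\{\infty\}\bigr)\ \subset\ W\times\PP^1.
\]
It is a relative GIT quotient with no strictly semistable points, so it is Deligne--Mumford and proper over $X$.

The action of $\gm$ on $W$ induces an action on the master space, with fixed loci $Q^+$, $Q^-$ and $Y$. The first two are divisors, with normal weights $-1$ and $1$. Let $\CC_j$ be the character of weight $j$, with first Chern class $ju$. The virtual normal bundle of $Y$ is $\CC_{-p}-\sum_{j=1}^{p-1}\nu\otimes\CC_j$, and
\[
(T_X-T_W^{\rm vir})|_Y=\sum_{j=0}^{p-1}\nu\otimes\CC_j-\CC_{-p}.
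\]

The class $\beta_0\,\tau(T_X-T^{\rm vir}_W)$ descends to the master space. Since $\tau(\cO)=\beta_0$, it restricts on $Q^\pm$ to the class defining $\rho^\pm$. Its equivariant pushforward to $X$ has no pole at $u=0$. Taking the residue in the virtual localization formula \cite{GP} gives
\[
\rho^+-\rho^-=\beta_0\Res_{u=0}\frac{1}{\beta(-pu)}\,f_*\prod_i\frac{\beta(\nu_i)\beta(\nu_i+u)\cdots\beta(\nu_i+(p-1)u)}{\nu_i}\,du,
\]
where the product runs over the virtual Chern roots $\nu_i$ of $\nu$. The pushforward on the right is $\rho(\beta^{(u)})$.
\end{proof}

\begin{proposition}\label{prop:cyclic}
Let $S$ be projective over $X$, and let $\theta\in\Omega_*(S)_{(p)}$ be homogeneous. There is a class $\theta'\in\Omega_*(\Sym^p_XS)_{(p)}$ such that
\begin{enumerate}[\upshape(1)]
\item $h_X(\theta')=\delta_p\,h_X(\theta)$;
\item on the locus of distinct points, the Chow class of $\theta'$ is $(p-1)!\,\Nm_p(\theta)$.
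\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $\theta=[Y\to S]$ with $Y$ smooth. We have to replace the stack $Q^+$ by a scheme. Choose an ample line bundle $H$ on $Y^p/\mu_p$ such that each $\cA_j\otimes H^j$, for $0<j<p$, is globally generated. Let $s_1,\dots,s_n$ be generating sections of these sheaves, of weights $w_1,\dots,w_n$.

On $[D^+/\gm]$ put $L=\cO(1)\otimes H$. Then $s_i$ is a section of $L^{w_i}$, and the $s_i$ have no common zero. The equations $v_i^{w_i}=s_i$ define, inside $L^{\oplus n}$, a finite flat cover of $[D^+/\gm]$ of degree $e=\prod w_i$, which is prime to $p$. This cover lies in the complement $U_0$ of the zero section, and $U_0$ is a smooth quasi-projective scheme.

Let $U$ be the part of the cover over $Q^+$. It is obtained from $U_0$ by two refined pullbacks. One is along the zero section of $\bigoplus L^{w_i}$. The other is along the twist of $D(X)\subset D(X^p)$ by the tautological $\gm$-torsor on $U_0$. So $U$ has a virtual class in $\Omega_*(U)$.

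The $w_i$ are invertible in $\ZZ_{(p)}$, so $c_1(L)/c_1(L^{w_i})$ is a well defined power series in $c_1(L)$ in $p$-local cobordism. Let $\theta'_Y$ be the pushforward to $\Sym^p_XS$ of
\[
\prod_i\frac{c_1(L)}{c_1(L^{w_i})}\cap[U]^{\rm vir}.
\]
The virtual tangent bundle of $U\to Q^+$ is $\sum(L-L^{w_i})$. With $l=c_1(L)$ in the Chow ring we have
\[
\tau\Bigl(\sum_i(L^{w_i}-L)\Bigr)\prod_i\frac{\beta(l)}{\beta(w_il)}=\frac1e.
\]
Hence $h_X(\theta'_Y)=\rho^+$, and (1) follows from Lemma~\ref{lem:wall}. Over the free locus the Chow class of $\theta_Y'$ is the pushforward of the virtual class of $Y^p_X/\mu_p$. This gives (2), since $\mu_p$ has index $(p-1)!$ in $\mathfrak S_p$.

In general write $\theta=\sum n_i[Y_i]$ with $n_i\in\ZZ_{(p)}$. The polynomial
\[
\Pi(t_i)=\frac1p\Bigl(\bigl(\textstyle\sum n_it_i\bigr)^p-\sum n_it_i^p\Bigr)
\]
has coefficients in $\ZZ_{(p)}$. Set $\theta'=\sum n_i\theta'_{Y_i}+\Pi([Y_i])$, where a monomial means the refined product over $X$, pushed forward from $S^p_X$. Then (1) holds because the residue term in \eqref{eq:delta} is linear. For (2), let $\theta_i$ be the cycle of $Y_i$ on $S$. The class $\theta'$ is induced by the invariant cycle
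\[
(p-1)!\sum n_i\theta_i^{\times p}+\frac{p!}{p}\Bigl(\theta^{\times p}-\sum n_i\theta_i^{\times p}\Bigr)=(p-1)!\,\theta^{\times p}.\qedhere
\]
\end{proof}

\section{The Chow ring of the complement of a discriminant}\label{sec:excision}

In this Section we show that cyclic powers generate the cycles supported on a discriminant.

Let $B$ be a smooth quasi-projective variety, and let $P\to B$ be the projectivization of a rank two bundle, with hyperplane class $z$. Let $X\to B$ and $J\to P$ be vector bundles, $\mathrm{ev}\colon X\times_BP\to J$ a linear map, and $Z\subset J$ a closed subscheme. Let $\theta_i\in\Omega_*(Z)$ be homogeneous classes. We make the following assumptions.
\begin{enumerate}[(H1)]
\item For any $r+1$ distinct points in a geometric fibre of $P\to B$, the joint evaluation map at these points is surjective.
\item The pair $Z\subset J$ is Zariski locally trivial over $P$, and its fibre $Z_0\subset J_0$ has codimension at least $2$.
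\item For some $n$, the scheme $Z_0\times\AA^n$ has a cellular envelope.
\item Let $b\in B$ be any point, with residue field $K$, and let $\AA^1_K\subset P_b$ be the complement of any rational point. The restriction of $Z$ to $\AA^1_K$ is isomorphic to $\AA^1_K\times Z_0$, and the restrictions of the $\theta_i$ generate its Chow group.
\end{enumerate}
Set $\cZ=\mathrm{ev}^{-1}(Z)$, and let $\Delta\subset X$ be the image of $\cZ$. Put $\rho_i=h_X(\mathrm{ev}^*\theta_i)$, and let $\rho_i'\in\CH^*(X)$ be the pushforward of $z\cdot\mathrm{ev}^*\theta_i$.

\begin{theorem}\label{thm:excision}
The classes $(\delta_p^{\,a}\rho_i)(\id)$, for $a\geq0$, have lifts to $\CH^*(X)_{(p)}$ which, together with the $\rho'_i$, generate in degrees $\leq r$ the ideal
\[
\ker\bigl(\CH^*(X)_{(p)}\longrightarrow\CH^*(X\smallsetminus\Delta)_{(p)}\bigr).
\]
\end{theorem}

For a scheme $S$ over a family of lines, let $S\cf m$ be the open subscheme of the relative symmetric power where the $m$ points have distinct images on the line. Let $Q_m(S)$ be the quotient of $\CH_*(S\cf m)_{(p)}$ by the transfers.

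\begin{lemma}\label{lem:Q}
The $\CH^*(B)_{(p)}$-module $Q_m(Z)$ is generated by the classes $\theta_i$ and $z\theta_i$ if $m=1$, and by the classes $\Nm_m(\theta_i)$ if $m>1$. It vanishes unless $m$ is a power of $p$.
\end{lemma}

\begin{proof}
If $m$ is not a power of $p$, then some $\binom mj$ with $0<j<m$ is prime to $p$, so every class is a transfer.

Next we reduce to the fibres over points of $B$. Let $C\subset Z\cf m$ be a subvariety, $B'\subset B$ the closure of its image, and $b$ the generic point of $B'$. The class $[B']\cdot\Nm_m(\theta_i)$ is supported over $B'$, and by (N1) it restricts over $b$ to the norm of $\theta_i|_b$. Transfers over $b$ extend over $B'$. If the statement holds for $Z_b$, we can therefore subtract such classes from $[C]$ and obtain a cycle lying over a proper closed subset of $B'$. We conclude by induction on $\dim B'$.

For $Z_b$ the case $m=1$ follows from (H4) and the localization sequence. Let $m>1$. A subvariety whose configurations all have a point over $\infty$ is a transfer, so $Q_m(Z_b)=Q_m(\AA^1_K\times Z_0)$. By (N2) and (H4) it is enough to prove that this group is generated by norms of arbitrary classes.

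We may replace $Z_0$ by $Z_0\times\AA^n$, since this replaces the configuration space by a vector bundle over it. We may then replace it by a cellular envelope. Indeed a point of the configuration space is a point of $\AA^1\times Z_0$ with values in an \'etale algebra, so an envelope induces an envelope of configuration spaces.

Now stratify the configurations by the number of points in each cell. If two different cells occur, every subvariety of the stratum lifts to one of the covers that define transfers. The stratum of a single cell is a vector bundle over the space of monic squarefree polynomials of degree $m$, which is open in $\AA^m_K$. Its Chow group is generated by the fundamental class, and its closure is the norm of the closure of $\AA^1_K\times(\text{cell})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:excision}]
By (H1), for $m\leq r+1$ the map $\cZ\cf m\to Z\cf m$ is an affine bundle. So for these $m$ Lemma~\ref{lem:Q} also holds for $\cZ$, with the classes $\mathrm{ev}^*\theta_i$. By (H2) we also get $\dim\cZ\cf m\leq\dim X-m$.

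Let $I_m\subset\CH^*(X)_{(p)}$ be the sum of the images of $\CH_*(\Sym^j_X\cZ)_{(p)}$ for $1\leq j\leq m$. This is an ideal, and it consists of classes supported on $\Delta$. Conversely, let $C\subset\Delta$ be a subvariety of codimension $\leq r$ in $X$. By the dimension bound it is not contained in the closure of the image of $\cZ\cf{r+1}$. So the reduced fibre of $\cZ$ over its generic point is finite, of some degree $m\leq r$. This fibre is a rational point of $\Sym^m_X\cZ$, and hence $[C]\in I_r$. Therefore the kernel equals $I_r$ in degrees $\leq r$.

Let $C'$ be a variety proper over $X$, with a rational map over $X$ to $\Sym^j_X\cZ$. Then its class pushes forward into $I_j$. This applies, with $j<m$, to a subvariety of $\Sym^m_X\cZ\smallsetminus\cZ\cf m$, by taking the support of its generic zero-cycle. It also applies to transfers. Thus $I_m/I_{m-1}$ is a quotient of $Q_m(\cZ)$.

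By Lemma~\ref{lem:Q}, the ideal $I_1$ is generated by the $\rho_i'$ and by the pushforwards of the $\mathrm{ev}^*\theta_i$, which lift $\rho_i(\id)$. For $1<m\leq r$ we have $I_m=I_{m-1}$ unless $m=p^a$.

Let $m=p^a$. Set $S_0=\cZ$ and $S_{j+1}=\Sym^p_XS_j$. Applying Proposition~\ref{prop:cyclic} $a$ times to $\mathrm{ev}^*\theta_i$ gives a class $\theta_i^{(a)}\in\Omega_*(S_a)_{(p)}$ with $h_X(\theta_i^{(a)})=\delta_p^{\,a}\rho_i$. Over $\cZ\cf m$, the map $S_a\to\Sym^m_X\cZ$ is the \'etale cover given by $\mathfrak S_p\wr\dots\wr\mathfrak S_p$. This subgroup contains a Sylow $p$-subgroup of $\mathfrak S_m$, so the degree of the cover is prime to $p$.

By (N3), the pushforward of $\theta_i^{(a)}$ restricts on $\cZ\cf m$ to a unit multiple of $\Nm_m(\mathrm{ev}^*\theta_i)$. So the pushforwards of the $\theta_i^{(a)}$ to $X$ generate $I_m/I_{m-1}$.
\end{proof}

\section{The locus of singular jets}\label{sec:jets}

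In this Section we construct the envelopes and the classes required by Theorem~\ref{thm:excision}, for the conditions of smoothness and of simple branching.

\subsection{The initial classes}
Let $T\subset G$ be the diagonal torus, and let $x_1,\dots,x_{k-1}$ and $y_1,\dots,y_\ell$ be the weights of $E$ and $F$. We identify characters with their first Chern classes, so $\chi=\sum x_i$, and we set $\omega=c_1(\Omega_\pi)=-2z$. The letter $\mu$ denotes a weight of $V$. These weights are
\[
x_i+x_j-y_m\quad(k=4,\ i\leq j),\qquad x_i+y_j+y_m-\chi\quad(k=5,\ j<m),
\]
each with multiplicity one. The letter $\alpha$ denotes a root. The positive roots are $x_i-x_j$ and $y_i-y_j$ with $i<j$, and $B^-$ is the Borel subgroup with the negative roots. With $\mathfrak W=\mathfrak S_{k-1}\times\mathfrak S_\ell$, set
\begin{equation}\label{eq:bracket}
\langle\varphi\rangle=\pi_*\Biggl(\frac{2z}{\beta(2z)}\sum_{w\in\mathfrak W}w\Bigl(\frac{\varphi}{\prod_{\alpha>0}\beta(\alpha)}\Bigr)\Biggr)\in R\{\beta\}.
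\end{equation}
Here the sum is expressed in terms of $z$, $c_i(E)$ and $c_i(F)$, and $\pi_*$ takes the coefficient of $z$ after setting $z^2=-c_2$.

Call a cocharacter of $T$ \emph{indecomposable} if it is not a sum $\lambda'+\lambda''$ of nonzero cocharacters with $\mu(\lambda')\mu(\lambda'')\geq0$ for all $\mu$. The weights span the rational character group, so by Gordan's lemma there are finitely many indecomposable cocharacters. Let $\Lambda$ be the finite set of cocharacters that lie in the convex hull of $\mathfrak W\lambda_0$ for some indecomposable $\lambda_0$ with $\chi(\lambda_0)>0$.

Fix a very general real cocharacter $\xi_0$ with $-1<\mu(\xi_0)<0<\alpha(\xi_0)<1$ for all $\mu$ and all $\alpha>0$.

\begin{definition}\label{def:phi}
Let $\lambda\in\Lambda$. Consider the pairs $(\kappa,j)$, where $\kappa$ is a weight of $V$ or a root, and $j$ is an integer with $\kappa(\xi_0)<j<\kappa(\lambda)$. Order them as the segment from $\xi_0$ to $\lambda$ crosses the walls $\{\kappa=j\}$, and attach to them operators $O_1,\dots,O_d$ as follows.
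\begin{enumerate}[(a)]
\item To $(\mu,j)$ we attach multiplication by $\beta(\mu+j\omega)$.
\item To $(\alpha,j)$ we attach the operator $f\mapsto(1+s)\bigl(f/\beta(\alpha+j\omega)\bigr)$. Here $s$ fixes $\omega$ and sends a character $\kappa$ to $\kappa-\langle\kappa,\alpha^\vee\rangle(\alpha+j\omega)$.
\end{enumerate}
Put $\mathfrak m=\prod_i\beta(x_i)^{k-1-i}\prod_j\beta(y_j)^{\ell-j}$, and
\[
\varphi_\lambda=\mathfrak m\cdot O_1O_2\cdots O_d(1),\qquad\Phi^\nf=\{\varphi_\lambda:\lambda\in\Lambda\}.
\]
The set $\Phi^{\rm s}$ consists of $\Phi^\nf$ and of the finitely many products $\mathfrak m'\prod_{\mu(\lambda)>0}\beta(\mu)$. Here $\mathfrak m'$ is a monomial dividing $\mathfrak m$, and $\lambda$ is a dominant cocharacter such that
\begin{equation}\label{eq:two}
\#\{\mu:\mu(\lambda)>0\}\geq\#\{\alpha:\alpha(\lambda)>0\}+2.
\end{equation}
\end{definition}

\subsection{Non-maximal orders}
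Call $\eta\in V(K[[t]])$ \emph{regular} if $\eta(0)\in V^\circ$ and $A(\eta)$ is a regular ring. This depends only on $\eta$ modulo $t^2$. Let $Z_0\subset J_0=V\otimes\CC[t]/(t^2)$ be the locus of non-regular jets. It is invariant under $G(\CC[[t]])$ and under changes of the coordinate $t$.

\begin{lemma}\label{lem:order}
Let $\eta\in V(K[[t]])$. If $\eta=\gamma\eta'$ with $\eta'\in V(K[[t]])$, $\gamma\in G(K((t)))$ and $\ord\chi(\gamma)>0$, then $\eta$ is not regular. The converse holds if the generic point of $\eta$ lies in the \'etale locus of $V^\circ$.
\end{lemma}

\begin{proof}
If $\eta$ is regular, then $A(\eta)$ is the maximal order of its generic fibre, so it contains $A(\eta')$. Hence $\gamma_E^{-1}$ is integral, and $\ord\chi(\gamma)\leq0$.

For the converse, the maximal order containing $A(\eta)$ is $A(\eta')$ for some regular $\eta'$. The identification of the generic fibres gives $\gamma$ with $\eta=\gamma\eta'$. Now $\gamma_E$ is integral, so $\ord\chi(\gamma)\geq0$. Suppose that equality holds. Then $\gamma_E$ is invertible over $K[[t]]$, and
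\[
q_{\eta'}\circ\gamma_F^{-1}=(\Sym^2\gamma_E)^{-1}\circ q_\eta
\]
is integral. As $q_{\eta'}$ is a split injection, $\gamma_F^{-1}$ is integral, and its determinant is a unit. So $\gamma\in G(K[[t]])$ and $\eta$ is regular.
\end{proof}

Let $\Gr$ be the affine Grassmannian of $G$, and $I\subset G(\CC[[t]])$ the preimage of $B^-$. The orbits $\Gr_\lambda=I\,t^\lambda$ are affine spaces. Their union $\Gr_\Lambda$, for $\lambda\in\Lambda$, is a finite union of closures of $G(\CC[[t]])$-orbits, hence projective. For $n$ large set
\[
\widetilde Z_0=\bigl\{(\gamma,\eta)\in\Gr_\Lambda\times V[[t]]/(t^n)\ :\ \eta\in\gamma V[[t]]\bigr\}.
\]

\begin{proposition}\label{prop:envelope}
The locus $Z_0$ is closed of codimension at least $2$. The scheme $\widetilde Z_0$ is a cellular envelope of the preimage of $Z_0$ in $V[[t]]/(t^n)$.
\end{proposition}

\begin{proof}
The part of $\widetilde Z_0$ over $\Gr_\lambda$ is a homogeneous vector bundle, hence an affine space. By Lemma~\ref{lem:order} the image of $\widetilde Z_0$ consists of non-regular jets.

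Conversely, let $\eta$ be a non-regular polynomial jet over $K$, of degree $<n$. Adding $t^nv$, with $v$ in the \'etale locus, we may assume that it is generically \'etale. By Lemma~\ref{lem:order} and the Cartan decomposition, a $G(K[[t]])$-translate of $\eta$ lies in $V[[t]]\cap t^\lambda V[[t]]$ for some $\lambda$ with $\chi(\lambda)>0$. Write $\lambda$ as a sum of indecomposable cocharacters on which no weight takes opposite signs. One of them, $\lambda_0$, has $\chi(\lambda_0)>0$. Since $\mu(\lambda_0)\leq\max(0,\mu(\lambda))$ for all $\mu$, the translate lies in $t^{\lambda_0}V[[t]]$. So $\eta$ lifts to a $K$-point of $\widetilde Z_0$.

In particular $Z_0$ is closed. It contains no jet with \'etale special fibre, and it does not contain all jets whose special fibre has a single double point. By Lemma~\ref{lem:codim4} its codimension is at least $2$.
\end{proof}

Let $V'\subset V$ be the complement of the two orbits of codimension at most $1$. Let $Z_0^{\rm s}$ be the union of $Z_0$ and of the jets with $\eta(0)\in V'$. A section defines a smooth simply branched cover if and only if its jets avoid $Z^{\rm s}_0$.

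For a dominant $\lambda$ satisfying \eqref{eq:two}, let $L_\lambda\subset V$ be the sum of the weight spaces with $\mu(\lambda)\leq0$. It is stable under the parabolic subgroup whose roots satisfy $\alpha(\lambda)\leq0$. So $G\cdot L_\lambda$ has codimension at least $2$ and lies in $V'$.

\begin{lemma}\label{lem:simple}
Every $K$-point $\eta_0$ of $V'\cap V^\circ$ is conjugate under $G(K)$ to a point of some $L_\lambda$.
\end{lemma}

\begin{proof}
We have $A(\eta_0)=\prod K_i[x]/(x^{n_i})$ for some finite extensions $K_i$ of $K$. Rescaling $x$ gives a cocharacter $\lambda$ of the stabilizer of $\eta_0$, defined over $K$. After inverting it if necessary, its weights are positive on the deformation space $V/\mathfrak g\eta_0$ and non-positive on the derivations $x^j\partial_x$, $j\geq1$. So the difference between the two cardinalities in \eqref{eq:two} is $\dim V/\mathfrak g\eta_0\geq2$. After conjugation by $G(K)$, the cocharacter $\lambda$ is dominant in $T$, and $\eta_0\in L_\lambda$ because $\lambda$ fixes it.
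\end{proof}

\subsection{Cobordism classes of singular jets}
Let $B$ be a smooth quasi-projective variety over $\cB$, and let $J\to P$ be the bundle of relative $1$-jets of $\cV$. Let $Z^\nf\subset Z^{\rm s}\subset J$ be the subschemes with fibres $Z_0$ and $Z_0^{\rm s}$.

\begin{proposition}\label{prop:classes}
For $\star\in\{\nf,{\rm s}\}$ there are classes $\theta_\varphi\in\Omega_*(Z^\star)$, indexed by $\varphi\in\Phi^\star$, such that {\upshape(H2)}, {\upshape(H3)} and {\upshape(H4)} hold, and
\[
h_J(\theta_\varphi)=\sum_{w\in\mathfrak W}w\Bigl(\frac{\varphi}{\prod_{\alpha>0}\beta(\alpha)}\Bigr).
\]
\end{proposition}

\begin{proof}
For $Z^\nf$, conditions (H2) and (H3) follow from Proposition~\ref{prop:envelope}, since $G$-bundles are Zariski locally trivial. For $Z^{\rm s}$ we add to the envelope the cellular varieties $G\times^{B^-}L_\lambda$, multiplied by an affine space, and use Lemma~\ref{lem:simple}.

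We construct the classes first on the standard fibre. For a real cocharacter $\xi$ let $V_\xi=\prod_{j\geq\mu(\xi)}t^jV_\mu$. This lattice is stable under the parahoric subgroup $G_\xi$ whose root spaces are the $t^j\mathfrak g_\alpha$ with $j\geq\alpha(\xi)$. We have $V_{\xi_0}=V[[t]]$ and $G_{\xi_0}=I$.

Fix $\lambda\in\Lambda$. The open segment from $\xi_0$ to $\lambda$ crosses the walls $\{\mu=j\}$ and $\{\alpha=j\}$ one at a time. Choose points $\xi_1,\dots,\xi_e$ on it, one after each crossing. Let $\Sigma_\lambda$ be the variety of sequences of cosets $\gamma_iG_{\xi_i}$, with $\gamma_0=1$, such that $\gamma_{i-1}^{-1}\gamma_i$ lies in the parahoric subgroup of the $i$-th crossing point. It is a tower of $\PP^1$-bundles, one for each root wall. The segment gives a minimal gallery from the alcove of $\xi_0$ to the vertex $\lambda$. So $(\gamma_i)\mapsto\gamma_et^\lambda$ is a Bott--Samelson resolution of $\overline{\Gr}_\lambda$, and it is an isomorphism over $\Gr_\lambda$.

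Inside $\Sigma_\lambda\times V[[t]]/(t^n)$ impose successively the conditions $\eta\in\gamma_iV_{\xi_i}$. The $i$-th condition follows from the previous ones unless the lattice shrinks, and this happens exactly at the pairs $(\mu,j)$ of Definition~\ref{def:phi}. There the condition is the vanishing of a section of the line bundle $\gamma_iV_{\xi_{i-1}}/\gamma_iV_{\xi_i}$. Refined Gysin maps give a cobordism class on the final locus. This locus maps to $\widetilde Z_0$, because $V_{\xi_e}\subset t^\lambda V[[t]]$.

At the point $\gamma_i=1$ the equations are the vanishing of the distinct coordinates of $\eta$ along $t^jV_\mu$, for $0\leq j<\mu(\lambda)$. By $I$-equivariance they cut out transversally the cell of $\widetilde Z_0$ over $\Gr_\lambda$. So the Chow class we obtain is that of the closure of this cell, plus a cycle supported over $\overline{\Gr}_\lambda\smallsetminus\Gr_\lambda$. Hence these classes, for $\lambda\in\Lambda$, generate the Chow group of $\widetilde Z_0$. Their images generate that of $Z_0$, over every field $K$.

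The construction is equivariant for $I\rtimes\Aut\CC[[t]]$, so we can perform it over the flag bundle of $(E,F)$ on $P$. Multiply the resulting class by the monomial in cobordism first Chern classes that corresponds to $\mathfrak m$, and push it forward to the preimage of $Z^\nf$ in the bundle of jets modulo $t^n$. By homotopy invariance we get a class $\theta_{\varphi_\lambda}\in\Omega_*(Z^\nf)$. A $G$-bundle on $\AA^1_K$ is trivial, and $\mathfrak m(\id)$ is the class of a point of $G/B^-$. This proves (H4).

The group $I\rtimes\Aut\CC[[t]]$ acts through an extension of $T\times\gm$ by a unipotent group, and the weight of $t$ is $\omega$. So $h_J$ can be computed by localization, one step of the tower at a time. The equation attached to $(\mu,j)$ contributes the factor $\beta(\mu+j\omega)$. The $\PP^1$ attached to $(\alpha,j)$ has tangent weight $\alpha+j\omega$ at its base point, and the reflection $s$ exchanges its two fixed points. These are the operators of Definition~\ref{def:phi}. The pushforward along the flag bundle gives the sum over $\mathfrak W$.

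For the other elements of $\Phi^{\rm s}$ we use the subbundle $\{\eta(0)\in L_\lambda\}$ over the flag bundle, multiplied by $\mathfrak m'$. The monomials $\mathfrak m'(\id)$ form a basis of $\CH^*(G/B^-)$, which gives (H4).
\end{proof}

\section{The Chow ring of $\cH_{k,g}$, abstract characterization}\label{sec:abstract}

We now combine the previous Sections.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:range}, and let $\star\in\{\nf,{\rm s}\}$. In degrees $\leq r$ the homomorphism $R\to\CH^*(\cH^\star_{k,g})$ is surjective. For every prime $p$, the classes of degree $\leq r$ among
\[
\langle z\varphi\rangle(\id),\qquad\bigl(\delta_p^{\,a}\langle\varphi\rangle\bigr)(\id)\qquad(\varphi\in\Phi^\star,\ a\geq0)
\]
belong to $R_{(p)}$, and in degrees $\leq r$ they generate the kernel of $R_{(p)}\to\CH^*(\cH^\star_{k,g})_{(p)}$.
\end{theorem}

\begin{proof}
Following \cite{EG}, choose a smooth quasi-projective variety $B$ that is open in a vector bundle over $\cB^\circ$, with complement of codimension $>r$. Let $X\to B$ be the pullback of $\cX$, let $\mathrm{ev}$ be the evaluation of $1$-jets, and let $Z=Z^\star$. By Proposition~\ref{prop:range}, in degrees $\leq r$ the homomorphism of the statement is the restriction $\CH^*(X)\to\CH^*(X\smallsetminus\Delta)$. In particular it is surjective.

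The summands of $\cV$ have degree at least $2r+1$. So $H^1(\cV(-2D))=0$ for every divisor $D$ of degree $r+1$ on a fibre, which gives (H1). The other hypotheses of Theorem~\ref{thm:excision} hold by Proposition~\ref{prop:classes}.

The relative tangent bundle of $P$ has first Chern class $2z$. Hence $h_X(\mathrm{ev}^*\theta_\varphi)=\langle\varphi\rangle$, and the pushforward of $z\cdot\mathrm{ev}^*\theta_\varphi$ is $\langle z\varphi\rangle(\id)$. Since $R$ is torsion-free, the lifts given by Theorem~\ref{thm:excision} are equal to these rational expressions.
\end{proof}

If $\langle\varphi\rangle$ comes from a class of codimension $d$, then $(\delta_p^{\,a}\langle\varphi\rangle)(\id)$ has degree $p^ad$. For $d\leq0$ these classes vanish, because they are supported on $\Delta\neq X$. So the list of relations is finite, and $\delta_p$ is needed only for $p\leq r$.

\begin{corollary}\label{cor:periodic}
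Fix $k$, $\star$, $r$ and an integer $n\geq1$. For $g$ in the range \eqref{eq:range}, the isomorphism class of the truncated ring $\CH^{\leq r}(\cH^\star_{k,g})\otimes\ZZ/n$ is a periodic function of $g$.
\end{corollary}

\begin{proof}
We may assume that $n$ is a power of $p$. Replace $(E,F)$ by $(E(2j),F(3j))$ if $k=4$, and by $(E(5j),F(8j))$ if $k=5$. This identifies the stack $\cB$ for $N$ with the one for $N+6j$, respectively $N+20j$.

Under this identification the Chern roots are shifted by multiples of $jz$. So each relation of Theorem~\ref{thm:main} becomes a polynomial function of $j\geq0$, with values in a fixed free $\ZZ_{(p)}$-module of finite rank. Such a function is periodic modulo $n$.
\end{proof}

\section{The Chow ring of $\cH_{k,g}$, concrete computations}\label{sec:concrete}

In this Section we make the relations for $\cH^\nf_{k,g}$ explicit in degrees one and two. Theorem~\ref{thm:excision} applies to any classes satisfying (H4), and in low codimension there is a convenient choice.

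\subsection{Relations from the locus of nodal covers}
Let $\lambda_1=(1,0,0;1,0)$ and $s=y_1$ if $k=4$. Let $\lambda_1=(1,0,0,0;1,1,0,0,0)$ and $s=y_1+y_2$ if $k=5$. The $G(\CC[[t]])$-orbit of $t^{\lambda_1}$ in $\Gr$ is $\PP^2\times\PP^1$, respectively $\PP^3\times\Gr(2,5)$. The pairs $(\gamma,\eta)$, with $\gamma$ in this orbit and $\eta\in J_0$ a jet in $\gamma V[[t]]$, form a vector bundle $\widetilde Z_1$ over it. It has dimension $\dim J_0-2$ and maps to $Z_0$.

The Chow pushforward to $J$ of a class $f$ on $\widetilde Z_1$ is
\[
\zeta(f)=\sum_{w\in\mathfrak W/\mathfrak W_{\lambda_1}}w\Biggl(f\cdot\frac{\prod_\mu\prod_{0\leq j<\mu(\lambda_1)}(\mu+j\omega)}{\prod_{\alpha(\lambda_1)>0}\alpha}\Biggr).
\]
Write $e_i=c_i(E)$ and $f_i=c_i(F)$. Expanding the sum gives
\begin{align*}
\zeta(1)&=ke_1^2-(12-k)e_2-f_2+2e_1\omega,\\
\zeta(x_1)&=4e_1^3-12e_1e_2+12e_3+\omega\bigl((6-k)e_1^2-ke_2+f_2\bigr),\\
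\zeta(s)&=4e_1^3-8e_1e_2-4e_1f_2+8e_3+\omega(2e_1^2-3f_2)&&(k=4),\\
\zeta(s)&=17e_1^3-16e_1e_2-9e_1f_2+15e_3+5f_3+\omega(6e_1^2-2e_2-2f_2)&&(k=5).
\end{align*}

\begin{lemma}\label{lem:nodal}
The classes of cycles on $Z_0$ of codimension at most $3$ in $J_0$ are generated, over every field $K$, by the images of $1$, $x_1$ and $s$.
\end{lemma}

\begin{proof}
Every curvilinear algebra is the special fibre of a regular jet. By Lemma~\ref{lem:codim4}, outside codimension $4$ the special fibre of a jet in $Z_0$ therefore has one double point, two double points, or one triple point.

At a double point $x^2=a+a't$, the non-regular locus is $a=a'=0$. Two such conditions hold together only in codimension $4$. At a triple point $x^3+(a+a't)x+b+b't$ we may assume $a'\neq0$, and then the non-regular locus is $a=-3x^2$, $b=2x^3$, where $x=-b'/a'$. So outside codimension $4$ the locus $Z_0$ is smooth and irreducible of codimension $2$.

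The class $\zeta(1)$ is primitive, so $\widetilde Z_1\to Z_0$ is birational onto this component. It is then an isomorphism outside codimension $4$ in $J_0$. Finally, $x_1$ and $s$ generate the Picard group of $\widetilde Z_1$.
\end{proof}

Thus we may use these three classes, together with the $\theta_\varphi$ of codimension at least $4$. The only relation in degree one is
\[
D=\pi_*\zeta(1)=(2kN-4)a_1-(12-k)a_2'-b_2'.
\]
In degree two the only cyclic power is obtained by applying $\delta_2$ to the class of $\widetilde Z_1$. For $\beta=\id$ we have $\beta^{(u)}(v)=v(v+u)$, and \eqref{eq:delta} becomes the double point formula
\[
D_2=\tfrac12\bigl(D^2-\pi_*\zeta(c_1(\nu))\bigr).
\]
Here $\nu$ is the virtual normal bundle over $X$, and $c_1(\nu)$ is an integral combination of $x_1$, $s$, $e_1$ and $z$.

\subsection{Final results}

\begin{theorem}\label{thm:CH2}
For $g\geq75$ we have $\CH^2(\cH^\nf_{4,g})\simeq\ZZ^4\oplus\ZZ/12\oplus\ZZ/\bigl(4\gcd(8,g+2)\bigr)$. For $g\geq256$ we have $\CH^2(\cH_{5,g})\simeq\ZZ^5\oplus\ZZ/12$.
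\end{theorem}

\begin{proof}
We first find a basis of $R^2$. When $k=4$, the class $b_3'$ is to be omitted throughout. Put $d_E=c_2(R\pi_*E(-1))$ and $d_F=c_2(R\pi_*F(-1))$. Grothendieck--Riemann--Roch gives $c_1(R\pi_*E(-1))=Na_1-a_2'$ and
\[
2d_E=(Na_1-a_2')^2-Na_1^2+Na_2+a_1a_2'-a_3'+\tfrac13(N^3-N)c_2.
\]
The first two Chern classes of $R\pi_*E-R\pi_*E(-1)$ are $a_1$ and $a_2+\binom{N+1}2c_2$. The analogous formulas hold for $F$. So $R^1$ has basis $a_1,a_2',b_2'$, and $R^2$ has basis
\[
a_1^2,\ a_1a_2',\ a_2,\ c_2,\ a_3',\ b_3',\ d_E;\qquad a_1b_2',\ a_2'b_2',\ b_2,\ d_F.
\]

The relations in degree two are $D\cdot R^1$, $\pi_*(z\zeta(1))$, $\pi_*\zeta(x_1)$, $\pi_*\zeta(s)$ and $D_2$. The relation $b_2'D$ is redundant, because the formula for $D_2$ expresses $D^2$ in terms of the others. The relations $a_1D$, $a_2'D$, $\pi_*(z\zeta(1))$ and $D_2$ form a triangular system with diagonal entries $\pm1$ in the last four basis elements, so they eliminate them. We are left with the free group on the remaining basis elements, modulo two relations.

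We may simplify these by multiples of $\zeta(1)$. Put
\[
\Theta=e_1(e_1+\omega)(2e_1+\omega),\qquad U=e_2(e_1+\omega),\qquad\Psi=f_3+7e_1e_2-2e_1^2(2e_1+\omega).
\]
Then
\begin{align*}
\zeta(x_1)+\omega\zeta(1)&=2\Theta-12U+12e_3,\\
\zeta(s)-(4e_1+3\omega)\zeta(1)&=-6\Theta+24U+8e_3&&(k=4),\\
\zeta(s)-(9e_1+2\omega)\zeta(1)&=-4\Theta+12U+15e_3+5\Psi&&(k=5).
\end{align*}
We have $\pi_*U=a_1a_2'+(N-2)a_2$ and $\pi_*\Theta=6\vartheta$, where
\[
\vartheta=(N-1)a_1^2-\tfrac13N(N-1)(N-2)c_2.
\]
In the basis we can replace $a_1a_2'$ by $\upsilon=\vartheta-\pi_*U+a_3'$, and $b_3'$ by $\pi_*\Psi$. The first relation becomes $12\upsilon$. Modulo it, the second becomes
\[
4(8a_3'-3\vartheta)\quad(k=4),\qquad 27a_3'+5\pi_*\Psi-12\vartheta\quad(k=5).
\]
Neither involves $\upsilon$. For $k=5$ the element is primitive. For $k=4$ the greatest common divisor of its coefficients is $4\gcd(8,N-1)$, and $N-1=g+2$.
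\end{proof}

\begin{corollary}\label{cor:divided}
Assume \eqref{eq:range}. In degrees $\leq r$, the ring $\CH^*(\cH^\nf_{k,g})$ surjects onto the divided power ring $\bigoplus_n\ZZ\,v^n/n!$. In particular it needs a generator in every prime power degree $\leq r$.
\end{corollary}

\begin{proof}
Define $R\otimes\QQ\to\QQ[v]$ by $a_2'\mapsto v$ and $b_2'\mapsto-(12-k)v$, sending the other variables to zero. This kills $D$. It also kills $\pi_*$ of every homogeneous polynomial of degree at least $3$ in $z$, the $e_i$ and the $f_i$. Taking $p>r$, so that no cyclic powers occur, we see that it kills all relations of degree $\leq r$.

By Grothendieck--Riemann--Roch it also kills the components of degree $\geq2$ of the Chern characters of the four complexes that define $R$. So their $n$-th Chern classes go to $(-v)^n/n!$ for $E$ and to $((12-k)v)^n/n!$ for $F$, and the image of $R$ is the divided power ring. In that ring $v^n/n!$ is indecomposable when $n$ is a prime power.
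\end{proof}

\subsection{Comparison with the computation of Canning and Larson}
In degree one we find $R^1/(D)\simeq\ZZ^2$, and in degree two the ranks are $4$ for $k=4$ and $5$ for $k=5$. These are the dimensions of the rational Chow groups in \cite[Theorem 1.1]{CL2}. The same theorem shows that, in the stable range, $\CH^i(\cH^\nf_{4,g})\otimes\QQ$ has dimension one for $i\geq5$. Corollary~\ref{cor:divided} identifies the lattice in this line: for $5\leq i\leq r$, the group $\CH^i(\cH^\nf_{4,g})$ is generated modulo torsion by $c_i(R\pi_*E)$.

\end{document}
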